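\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Decay Exponents of the Fractional Brownian Sheet:\\
a Short Proof by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.}
Let $p_T$ be the probability that the fractional Brownian sheet stays
below $1$ on the square $[0,T]^2$, or on the part of this square cut out by
a cone. Molchan proved that $(-\log p_T)/(\log T)^q$ has a finite positive
limit, with $q=2$ for the square and $q=1$ for a cone, and expressed the limit
through the dual stationary sheet. We give a short complete proof which
uses only Slepian's lemma and the log-concavity of Gaussian measures.}

\medskip

\noindent{\footnotesize {\it AMS Subject Classification}. 60G15, 60G18, 60G60}

\medskip

\noindent{\footnotesize {\it Key words and phrases:} persistence,
decay exponents, fractional Brownian sheet, log-concavity}

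\section{Introduction}

The fractional Brownian sheet of index $0<H<1$ is the continuous centered
Gaussian field $x(s)$, $s\in[0,\infty)^2$, with covariance
\begin{equation}\label{cov}
Ex(s)x(s')=\prod_{i=1}^2\tfrac12\bigl(s_i^{2H}+(s_i')^{2H}-|s_i-s_i'|^{2H}\bigr).
\end{equation}
Our subject is the rate at which
\[
p_T=P\{x(s)<1,\ s\in T\cdot\Delta\}
\]
tends to zero as $T\to\infty$.

For $\Delta=[0,1]^2$ and $H=1/2$, Cs\'aki, Khoshnevisan and Shi \cite{CKS}
determined the order of $-\log p_T$ up to a factor $\log\log T$. Li and Shao
\cite{LS} showed that the order is $(\log T)^2$ for every $H$, and asked about
the existence of a limit and its relation to the dual stationary sheet.
The main theorem of Molchan's paper \cite[Theorem~2]{M08} answers these
questions and treats cones as well. A second proof for the square, valid for
more general fields in any dimension, appeared in \cite{M22}.

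Both proofs compare $p_T$ with the probability that $x<0$ outside a
neighborhood $U$ of the axes, and both need three substantial steps.
The level is lowered from $1$ to $0$ by a Cameron--Martin shift, which has to
be constructed and whose norm has to be estimated. The maximum of $x$ over $U$
is controlled by an entropy integral and a tail inequality. Positivity of the
exponent is obtained by adapting outside results: those of \cite{LS} in the
first proof, and spectral bounds in the second.

None of these tools is used below. The main point is to consider the exponent
of the stationary sheet at all levels at once. It is a finite convex function
of the level, hence continuous, and so no shift is needed. The set $U$ is
covered by $O(\log T)$ rectangles of equal area, on each of which the maximum
of $x$ has the same law, and so no estimate of this maximum is needed.
Positivity follows from a bound on a Gaussian density.

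The ingredients have precedents. Subadditivity is used in \cite{LS}. The
dissections of the triangle and of the strip are taken from \cite{M08}, and
finiteness at level zero is derived from path continuity in \cite{M22}.
Joining two regions by Slepian's lemma is standard. Sampling at sparse points
to get a diagonally dominant covariance matrix is the idea behind the upper
bound in \cite{LS}. For one-dimensional time, continuity of the exponent in the
level is studied in \cite{LS05,AM,FFM}, and \cite{LS05} connects it with
self-similar processes. Log-concavity has been used to get convexity of other
exponents: for Brownian motion above a random wall in \cite{MM}, and for the
two-sided problem in a remark of \cite{FFM}, where continuity is deduced
from it. What this note adds is that convexity and the covering by rectangles
replace the whole reduction from $x$ to the stationary sheet.
The general reduction theorem of \cite{M08} and its results on integrated
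fractional Brownian motion are neither used nor reproved here.

\section{General results}

All subsets of the plane considered below are countable unions of compact
sets. For a continuous centered Gaussian field $y$ put
\[
F_y(A,u)=-\log P\{y(t)<u,\ t\in A\}\in[0,\infty].
\]
This quantity increases with $A$ and decreases with $u$. We need two classical
facts about Gaussian vectors.

{\it Slepian's lemma} \cite{S}. If $X,Y$ are centered Gaussian vectors with
$EX_i^2=EY_i^2$ and $EX_iX_j\ge EY_iY_j$ for all $i,j$, then
$P\{\max X_i\le u\}\ge P\{\max Y_i\le u\}$. Suppose that $y$ has nonnegative
covariance. Comparing $(y|_A,y|_B)$ with a pair of independent copies of these
two blocks, we get
\begin{equation}\label{sub}
F_y(A\cup B,u)\le F_y(A,u)+F_y(B,u).
\end{equation}

{\it Log-concavity} \cite{P}. A Gaussian measure $\mu$ on $R^n$ satisfies
$\mu(\lambda C+(1-\lambda)C')\ge\mu(C)^\lambda\mu(C')^{1-\lambda}$ for closed
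convex $C,C'$ and $0<\lambda<1$. With $C=(-\infty,u]^n$ and
$C'=(-\infty,v]^n$ this gives
\begin{equation}\label{conv}
F_y(A,\lambda u+(1-\lambda)v)\le\lambda F_y(A,u)+(1-\lambda)F_y(A,v).
\end{equation}

In the first instance (\ref{sub}) and (\ref{conv}) are obtained for finite sets
and with $\le$ in place of $<$ in the definition of $F_y$. The stated form
follows by monotone limits: let finite sets increase to dense subsets of
compact sets, then let the levels increase to the given ones, and finally
exhaust $A$ and $B$ by compact sets.

In the rest of this section $\xi(t)$, $t\in R^2$, is a continuous centered
stationary Gaussian field, $\rho(t)=E\xi(0)\xi(t)\ge0$, and $\rho(0)=1$.
Since $\rho$ is even, the fields $\xi(b+t)$ and $\xi(b-t)$ have the law of
$\xi(t)$ for every $b\in R^2$. We call the sets $b+A$ and $b-A$ {\it copies}
of $A$. They all have the same $F_\xi$.

\medskip

{\bf Proposition 1.} Let $q\ge1$ be an integer and $D_L$, $L>0$, an increasing
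family of bounded sets. Suppose that $D_{nL}$ is covered by $n^q$ copies of
$D_L$ for all $L>0$ and $n=1,2,\dots$ Then
\[
\kappa(u)=\lim_{L\to\infty}L^{-q}F_\xi(D_L,u)
\]
exists for every real $u$, is finite, and is continuous in $u$.

\medskip

P{\footnotesize ROOF}. As a closed disc $O$ centered at $0$ shrinks to a point,
continuity of paths gives $F_\xi(O,u)\to-\log P\{\xi(0)<u\}<\infty$.
A bounded set is covered by finitely many copies of a small disc, so
$F_\xi(D_L,u)<\infty$ by (\ref{sub}).

Fix $l>0$ and take $n=\lceil L/l\rceil$. By (\ref{sub}),
$F_\xi(D_L,u)\le n^qF_\xi(D_l,u)$. Hence
\[
\limsup_{L\to\infty}L^{-q}F_\xi(D_L,u)\le\inf_{l>0}\,l^{-q}F_\xi(D_l,u)<\infty,
\]
and the limit exists. By (\ref{conv}) the function $\kappa$ is convex, and a
finite convex function on the line is continuous. $\diamond$

\medskip

{\bf Proposition 2.} Suppose that $\rho(t)\le Ce^{-\gamma|t|}$ with $\gamma>0$.
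There is $m>0$ such that every set $A\subset m\mathbb Z^2$ of $n$ points
satisfies
\[
P\{\xi(t)<0,\ t\in A\}\le(\sqrt3/2)^n .
\]

P{\footnotesize ROOF}. Take $m$ so large that
$\sum_{z\in\mathbb Z^2\setminus\{0\}}\rho(mz)\le1/2$. The covariance matrix of
$\xi|_A$ has unit diagonal and off-diagonal row sums at most $1/2$, so its
eigenvalues lie in $[1/2,3/2]$. The density of $\xi|_A$ at $w\in R^n$ is
therefore at most $\pi^{-n/2}e^{-|w|^2/3}$. The integral of this function over
$(-\infty,0)^n$ is $(\sqrt3/2)^n$. $\diamond$

\section{Fractional Brownian sheet}

Let $K_0=[0,\infty)^2$, let $K_a=\{s:\ s_i>0,\ a<s_1/s_2<1/a\}$ for $0<a<1$,
and let $K_1=\{s:\ s_1=s_2>0\}$. Put $\Delta_a=K_a\cap[0,1]^2$.
With the notation $e^t=(e^{t_1},e^{t_2})$, the dual stationary sheet is
\[
\xi(t)=e^{-H(t_1+t_2)}x(e^t),\qquad t\in R^2 .
\]

{\bf Theorem} (Molchan \cite{M08}). Let $0<H<1$ and $0\le a\le1$. Put $q=2$ if
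$a=0$, and $q=1$ if $a>0$.

1. For $p_T=P\{x(s)<1,\ s\in T\cdot\Delta_a\}$ there is a number
$\theta_a\in(0,\infty)$ such that
\[
\lim_{T\to\infty}(-\log p_T)/(\log T)^q=\theta_a .
\]

2. For the triangle
$\widetilde\Delta=\{t:\ t_1,t_2\ge0,\ t_1+t_2<2\}$,
\[
-\lim_{T\to\infty}T^{-2}\log P\{\xi(t)<0,\ t\in T\cdot\widetilde\Delta\}=\theta_0 .
\]

{\it Remark.} For $a=1$ the open cone is empty, so we have read it as the
diagonal. In the statement in the arXiv version of \cite{M08}, the triangle
$\widetilde\Delta$ is intersected with $[0,1]^2$. This is a misprint: the proof
there uses the whole triangle, as does \cite[Theorem~5]{M22}. We check at the
end that for the set as printed the limit also exists, and equals $\theta_0/2$.

\medskip

P{\footnotesize ROOF}. {\it Step 1: the stationary exponent.}
By (\ref{cov}), $\xi$ is stationary with $\rho(t)=r(t_1)r(t_2)$, where
\[
r(\tau)=\tfrac12w^{-H}\bigl(1+w^{2H}-(1-w)^{2H}\bigr),\qquad w=e^{-|\tau|}.
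\]
Since $1-2w\le(1-w)^2\le(1-w)^{2H}\le1$, we have
$0\le r(\tau)\le w^H/2+w^{1-H}$. Thus $\rho$ is nonnegative and decays
exponentially. In particular (\ref{sub}) holds for both $\xi$ and $x$.

Define
\[
D_L=\begin{cases}
\{t:\ t_1\le L,\ t_2\le L,\ t_1+t_2\ge0\},& a=0,\\
\{t:\ e^t\in K_a,\ 0\le\max(t_1,t_2)\le L\},& a>0.
\end{cases}
\]
If $a=0$, lines parallel to the sides cut the triangle $D_{nL}=nD_L$ into $n^2$
copies of $D_L$. If $a>0$, then $D_{nL}$ is the union of the $n$ sets
$(jL,jL)+D_L$, $0\le j<n$. So Proposition~1 provides a finite continuous
function $\kappa(u)$.

The set $D_L$ contains the square $[0,L]^2$ if $a=0$, and the diagonal of this
square if $a>0$. It therefore contains at least $(L/m)^q$ points of
$m\mathbb Z^2$, and Proposition~2 gives
\[
\kappa(0)\ge m^{-q}\log(2/\sqrt3)>0 .
\]

We shall prove part 1 with $\theta_a=\kappa(0)$. Put $L=\log T$. For real $k<L$
the map $t\mapsto e^t$ carries the copy $(k,k)+D_{L-k}$ of $D_{L-k}$ onto the set
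\[
V_k=\begin{cases}
\{s\in T\cdot\Delta_0:\ s_1s_2\ge e^{2k}\},& a=0,\\
\{s\in T\cdot\Delta_a:\ \max(s_1,s_2)\ge e^k\},& a>0.
\end{cases}
\]

{\it Step 2: the upper bound for $p_T$.} On $V_k$ we have $s_1s_2\ge ce^{2k}$,
where $c=1$ if $a=0$ and $c=a$ otherwise. So for $e^t\in V_k$ the inequality
$x(e^t)<1$ implies $\xi(t)<\varepsilon_k:=(ce^{2k})^{-H}$. Hence
\[
-\log p_T\ge F_x(V_k,1)\ge F_\xi(D_{L-k},\varepsilon_k).
\]
Divide by $L^q$, let $T\to\infty$, and then let $k\to\infty$. As $\kappa$ is
continuous,
\begin{equation}\label{low}
\liminf_{T\to\infty}L^{-q}(-\log p_T)\ge\lim_{k\to\infty}\kappa(\varepsilon_k)=\kappa(0).
\end{equation}

{\it Step 3: the lower bound for $p_T$.} Since $x$ is continuous and $x(0)=0$,
we can fix $k<0$ with $F_x([0,e^{k+1}]^2,1)\le1$. By (\ref{cov}), the field
$x(\lambda s_1,s_2/\lambda)$ has the law of $x(s)$ for each $\lambda>0$.
Therefore all the rectangles
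\[
\Pi_j=[0,e^{k+1+j}]\times[0,e^{k+1-j}],\qquad j\in\mathbb Z,
\]
satisfy $F_x(\Pi_j,1)\le1$.

Let $s\in(T\cdot\Delta_a)\setminus V_k$. If $\max(s_1,s_2)<e^k$, which is
always so when $a>0$, then $s\in\Pi_0$. If $a=0$ and $s_1\ge e^k$, then
$e^{k+j}\le s_1<e^{k+j+1}$ for an integer $0\le j\le L-k$. In this case
$s_2<e^{2k}/s_1\le e^{k-j}$, so $s\in\Pi_j$. The case $s_2\ge e^k$ is
symmetric and leads to $\Pi_{-j}$.

Thus $T\cdot\Delta_a$ is covered by $V_k$ and at most
$N=(2(L-k)+1)^{q-1}$ of the rectangles. Since $x(e^t)$ and $\xi(t)$ have the
same sign, (\ref{sub}) gives
\[
-\log p_T\le F_x(V_k,1)+N\le F_x(V_k,0)+N=F_\xi(D_{L-k},0)+N .
\]
Here $N=o(L^q)$, so $\limsup L^{-q}(-\log p_T)\le\kappa(0)$. Together with
(\ref{low}) this proves part 1.

For $a=0$ we have $(T,T)-D_T=\{t:\ t_1,t_2\ge0,\ t_1+t_2\le2T\}$. Hence
$T\cdot\widetilde\Delta$ contains a copy of $D_{T-1}$ and lies in a copy of
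$D_T$. The limit in part 2 is therefore $\kappa(0)=\theta_0$. $\diamond$

\medskip

{\it Remark.} It remains to justify the comment on the misprint.
Proposition~1 applies to the squares $Q_L=[0,L]^2$ with $q=2$; denote their
exponent at level $0$ by $\theta'$. The set
$T\cdot(\widetilde\Delta\cap[0,1]^2)$ lies between $Q_{T-1}$ and $Q_T$, so it
has the same exponent. The square $Q_{2L}$ is the union of two copies of the
triangle $D_L$, and $D_{nL}$ is covered by $n(n+1)/2$ copies of $Q_{2L}$.
By (\ref{sub}), $4\theta'\le2\theta_0$ and $n^2\theta_0\le2n(n+1)\theta'$ for
all $n$. Thus $\theta'=\theta_0/2$, in agreement with \cite[Theorem~5]{M22}.

\end{document}
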